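# Minimum Shared Edges in $p^{o(p)}\cdot n^{O(1)}$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimum Shared Edges (MSE) asks for $p$ paths between two vertices of an undirected graph such that at most $k$ edges lie on more than one path. Fluschnik, Kratsch, Niedermeier, and Sorge proved that MSE is fixed-parameter tractable with respect to $p$, with a doubly exponential dependence on $p$. We give a randomized algorithm with running time $2^{O(p\sqrt{\log p}\,(\log\log p)^4)}\cdot n^{O(1)}$. This is below the $2^{\Theta(p\log p)}$ cost of listing all flow values on a single cut with $p$ edges. The main tool is an exchange argument showing that an optimal routing can be taken apart along cuts on which almost every edge carries few routes.

**Key words:** Fixed-parameter tractability; network flows; important cuts; randomized algorithms; VIP routing.

## 1 Introduction

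This paper concerns the following routing problem.

> **Minimum Shared Edges (MSE)**
> *Input:* An undirected graph $G=(V,E)$ with $n$ vertices, $s,t\in V$, and integers $p\ge1$ and $k\ge0$.
> *Question:* Are there $p$ (not necessarily distinct) $s$-$t$ paths such that at most $k$ edges lie on two or more of them?

Equivalently, we want to protect $k$ edges so that no $p-1$ unprotected edges separate $s$ from $t$.

**Related Work.** Omran et al. [13] introduced MSE on directed graphs, and Assadi et al. [1] solved it in polynomial time for constant $p$. For undirected graphs, Fluschnik et al. [5] used treewidth reduction [12] to obtain the running time $2^{p^3 2^{O(p^2)}}(n+|E|)$. The protection formulation is studied in [6, 7].

The best bound we found in the literature is $p^p\,n^{O(1)}$, stated in a preprint of Sheng and Gutin [15]. Its analysis assumes that multiplying an edge of the important minimum cut increases the minimum cut size. This fails on a path, so we do not rely on that result. Our bound is asymptotically smaller in any case.

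**Our Contributions.** We prove the following.

**Theorem 1.** *MSE can be solved by a randomized algorithm in time $2^{O(p\sqrt{\log p}\,(\log\log p)^4)}\cdot n^{O(1)}$. The algorithm never accepts a no-instance. On a yes-instance, it finds a solution with probability at least $1/2$.*

The algorithm is a dynamic program over vertex sets and the flow values on their boundaries. An edge with a large flow value costs $\log p$ bits in a table index, so we need cuts with few such *heavy* edges. Section 3 shows that every optimal solution has many disjoint cuts of this kind. Section 4 finds one without knowing the solution. Section 5 assembles such cuts into a decomposition.

We do not reach $2^{O(p)}n^{O(1)}$, and our dependence on $n$ is not linear, unlike that of [5].

## 2 Preliminaries

**Conventions.** We may assume that $G$ is connected and $k<n$. As in [5], adding an $s$-$t$ path with more than $k$ edges and increasing $p$ by one preserves the answer. So we assume that $p$ exceeds a large constant and that $\log n\le p^2$. Indeed, the bound of Theorem 1 is polynomial for $p=O(\sqrt{\log n})$. We also attach a new pendant vertex $o$ to $s$. Put
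$$\lambda=\lceil\log\log p\rceil,\qquad \varepsilon=1/\lceil\sqrt{\log p}\,\rceil,\qquad g=\lceil\log p\rceil^3,\qquad \mu=g^2 .$$
We write $\mathrm{polylog}$ for $(\log p)^{O(1)}$.

**Cuts.** Let $\delta(X)$ be the set of edges with exactly one end in $X$, called the *inner* end. Let $d(X)=|\delta(X)|$, and for edge weights $c$ let $c(X)$ be the weight of $\delta(X)$. A set *spans* the edges with both ends in it. An *$A$-$B$ cut* is a set $X\supseteq A$ disjoint from $B$, and its edges are those of $\delta(X)$. A *tour* is a closed walk that traverses every edge twice. We use four standard facts.

- **(F1)** An $A$-$B$ cut $X$ is *rooted* if every component of $G[X]$ meets $A$. A rooted cut is *important* if every rooted cut properly containing it has more edges. Each rooted cut lies in an important cut with no more edges. There are at most $4^j$ important cuts with at most $j$ edges, and they can be listed in time $4^jn^{O(1)}$ ([11]; [4, Chapter 8]).
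- **(F2)** Minimum cuts are closed under union and intersection, also in directed networks. A maximal chain $C_1\subset\dots\subset C_z$ of them partitions $V$ into the *atoms* $C_1,\ C_2\setminus C_1,\ \dots,\ V\setminus C_z$. By maximality, no minimum cut splits an atom. The empty chain has the single atom $V$. For a probability measure on $V$, a *median* atom has mass at most $1/2$ on either side of it.
- **(F3)** List $N$ vertices in the order in which a tour first visits them. If $d(X)\le j$, membership in $X$ changes at most $2j$ times along the list. This leaves $(N/j+2)^{O(j)}$ candidates for the intersection of $X$ with the list.
- **(F4)** If $N$ terminals are pairwise $g$-edge-connected, then cuts with at most $\alpha g$ edges induce $N^{O(\alpha)}$ bipartitions of them. This is Karger's bound [8], applied after doubling all edges and splitting off the other vertices [10].

**Layers.** Consider an integral $A$-$B$ flow under integral capacities, where some edges are declared *raisable*. The *distance* of a vertex is the least number of saturated steps on a walk from $A$ to it. Only raisable edges may be traversed in a saturated direction.

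If $B$ has distance $\ell$, we can *augment* the flow by one unit after raising $\ell$ capacities by one. For $i<\ell$, the *layer* of all vertices at distance at most $i$ is a minimum $A$-$B$ cut, because all edges leaving it are saturated. A raisable edge leaves at most one layer.

**The Optimal Flow.** The *cost* of a real $s$-$t$ flow of value $p$ is the number of edges carrying more than one unit. By flow integrality, the minimum cost equals the minimum number of shared edges.

Fix an acyclic integral flow $f$ of minimum cost. Let $u(e)=\max\{1,|f(e)|\}$, and choose $f$ so that $\sum_e u(e)$ is smallest. Let
$$F=\{e:|f(e)|>1\},\qquad \kappa(e)=\min\{\mu,u(e)\}.$$
An edge is *heavy* if $|f(e)|\ge4\mu$. Let $h(Y)$ count the heavy edges with an end in $Y$.

**Observation 2.**
(a) *There is a chain of $s$-$t$ cuts $C$ with $u(C)=p$ whose atoms span no edge of $F$. For each atom $Q$, every component of $G-Q$ contains $s$ or $t$.*
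(b) *If $s,t\notin Y$ and $h(Y)>0$, then $\sum_{e\in\delta(Y)}|f(e)|\ge8\mu$, and hence $\kappa(Y)\ge\mu$.*

*Proof.* (a) Each $e\in F$ lies in a cut of $u$-capacity $p$, since otherwise $u(e)$ could be lowered. Apply (F2), and note that both sides of a minimum $s$-$t$ cut are connected.

(b) At least $4\mu$ paths of a decomposition of $f$ enter and leave $Y$. ∎

## 3 Many Disjoint Cuts with Few Heavy Edges

A *terminal set* is a set $T$ of heavy edges with $\varepsilon p\le|T|\le15p$. The *mass* $\nu(Y)$ is the probability that a random end of a random edge of $T$ lies in $Y$.

A *stack* for $T$ consists of disjoint vertex sets $A^*,B^*$, integral capacities $\kappa'\ge\kappa$, and *levels* $X_1\subseteq\dots\subseteq X_r$ such that:

- **(S1)** The levels are minimum $A^*$-$B^*$ cuts for $\kappa'$, have capacity $O(p)$, and share no edges.
- **(S2)** $\nu(A^*),\nu(B^*)\ge1/40$, and every component of $G[A^*]$ and of $G[B^*]$ contains an end of a heavy edge.
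- **(S3)** $h(X_r)\le pr\cdot\mathrm{polylog}$.

The aim of this section is the following statement.

**Proposition 3.** *Every terminal set has a stack.*

Each level has only $O(p/\mu)$ heavy edges. Property (S3), which will let us find such a cut, comes from the optimality of $f$ through an exchange argument.

**Lemma 4.** *Let $E'\subseteq E$. Let $y$ be an $s$-$t$ flow of value $3p/2$ with $|y(e)-f(e)/2|\le u(e)$ for all non-heavy $e\notin E'$. Then at most $4\mu|E'|\log p$ heavy edges have $|y(e)|\le\mu$.*

*Proof.* Suppose there are $N$ such edges. For some $m\ge4\mu$, at least $N/\log p$ of them satisfy $m\le|f(e)|<2m$. Draw $\alpha$ uniformly from $[-2\mu/m,\,2\mu/m]\subseteq[-\frac12,\frac12]$ and put
$$f'=\frac{y-\alpha f}{3/2-\alpha}.$$
This flow has value $p$. A non-heavy edge $e\notin E'$ has $|y(e)-\alpha f(e)|\le u(e)+(\frac12-\alpha)|f(e)|$, so $|f'(e)|\le u(e)$. Thus only edges of $F\cup E'$ contribute to the cost of $f'$.

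A selected heavy edge has $|f'(e)|\le1$ whenever $|\alpha-y(e)/f(e)|\le1/(2m)$. This has probability $1/(4\mu)$. So for some $\alpha$ the cost is at most $|F|+|E'|-N/(4\mu\log p)$. By optimality it is at least $|F|$. ∎

A *barrier of width $N$* between $A$ and $B$ is a list of $N$ $A$-$B$ cuts with average $\kappa$-capacity $O(p)$, such that each edge belongs to $O(1)$ of them.

**Lemma 5.** *There is a barrier of width one between two sets of mass at least $1/4$. Moreover, for every integer $\rho\ge1$, one of the following holds.*

(a) *There is a barrier of width at least $\rho/\mathrm{polylog}$ between two sets of mass at least $1/20$.*

(b) *There is a barrier $Y_1\subseteq\dots\subseteq Y_N$ with $N\ge\rho$, $\nu(Y_1)\ge1/3$, and $h(Y_N)\le p\rho\cdot\mathrm{polylog}$.*

*Proof.* If a median atom has mass below $1/2$, then one of the cuts bounding it has mass in $[1/4,3/4]$. An atom from Observation 2(a) meets at most $p/(2\mu)$ heavy edges, so its mass is below $1/2$. This proves the first claim.

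Let $c$ assign capacities in $[\mu,3p/2]$ to the heavy edges. Give every other edge, in each orientation $e$, the capacity $c(e)=u(e)+f(e)/2$. Then the capacity $c(Y)$ leaving a set $Y$ is at least $\kappa(Y)/2$.

Call $(c,E')$ *feasible* if there is an $s$-$t$ flow of value $3p/2$ once the edges of $E'$ get infinite capacity. Such a flow satisfies the hypothesis of Lemma 4. We start with $c=3p/2$ on the heavy edges and $E'=\emptyset$. This pair is feasible because of the flow $3f/2$.

Let $\gamma=1/\log p$. We run $J=\lceil8\gamma^{-1}\ln(2p)\rceil$ stages of $\rho$ steps each. Let $c^\circ$ denote $c$ at the start of the current stage. A step does the following.

1. Lower $c$ to a minimal feasible function, subject to $c\ge\max\{\mu,(1-\gamma)c^\circ\}$ on the heavy edges.
2. Take a maximal chain of $s$-$t$ cuts of capacity $3p/2$, and a median atom $Q$.
3. Add the at most $6p$ edges of the cuts bounding $Q$ to $E'$.

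Cuts chosen in different steps share no edges. By minimality and (F2), every heavy edge outside $E'$ with an end in $Q$ is now at its lower bound. Call the step *concentrated* if $\nu(Q)\ge1/2$.

*Case 1: Every stage has at least $\rho/2$ concentrated steps.* Select $\lceil\rho/2\rceil$ of their atoms in each stage, $N_0$ in total. Let $\tau(v)$ count the selected atoms that contain $v$.

Along any edge $\tau$ changes by at most one, and $\sum_\theta\kappa(\{\tau\ge\theta\})\le6pN_0$. So the sets $\{\tau\ge\theta\}$ with $N_0/8\le\theta\le N_0/4$ form a barrier of width at least $\rho$. They have mass at least $1/3$, since $\tau\le N_0$ has mean at least $N_0/2$.

Consider a heavy edge outside the final $E'$ with an end in one of these sets. It reached its lower bound in at least $J/8$ stages, so its final capacity is $\mu$. As $|E'|\le6pJ\rho$, Lemma 4 gives (b).

*Case 2: Some stage has $N>\rho/2$ steps that are not concentrated.* They provide cuts $L_1,\dots,L_N$ with masses in $[1/4,3/4]$. Give their edges length one and all other edges length zero.

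Two independent samples from $\nu$ are separated by at least $3N/8$ of these cuts in expectation. So a set of diameter at most $N/10$ and mass $x$ satisfies $x^2/10+1-x^2\ge3/8$, that is, $x\le5/6$.

We now grow balls as in [9]. Let $w=\lfloor N/(C\log p)\rfloor$ for a large constant $C$. If $w=0$, the first claim already gives (a). Otherwise, pick a remaining vertex of positive mass. Increase the radius around it in steps of $w$ until another step would increase the remaining mass in the ball by at most one percent. This takes $O(\log p)$ steps. Remove the ball as a cluster, discard the next ring, and repeat.

The clusters have diameter at most $N/10$, mutual distance greater than $w$, and total mass at least $0.99$. Each has mass at most $5/6$, so they can be grouped into two sets $A,B$ of mass at least $0.15$.

Put $\tau(v)=|\{i:v\notin L_i\}|$ and $\psi(v)=\tau(v)+\min\{w,\operatorname{dist}(v,A)\}$. Let $a$ be least with $\nu(\tau\le a)\ge1/20$, and let $b$ be largest with $\nu(\tau\ge b)\ge1/20$. If $b-a<w/2$, then $\psi\le b$ on $A\cap\{\tau\le b\}$ and $\psi>b+w/2$ on $B\cap\{\tau\ge a\}$. In either case, $\tau$ or $\psi$ has at least $w/2$ sublevel sets that separate two fixed sets of mass at least $1/20$.

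It remains to bound their capacity. Take a flow witnessing feasibility at the start of the stage. Since $c^\circ(L_i)\le\frac{3p}{2(1-\gamma)}$, the residual capacity leaving $L_i$ is at most $3\gamma p$.

An oriented edge leaves a sublevel set only if it leaves some $L_i$, and then it leaves at most two sublevel sets. So their average residual capacity is at most $12\gamma pN/w=O(p)$. The net flow out of any set is at most $3p/2$. Hence their average $\kappa$-capacity is $O(p)$, and (a) holds. ∎

*Proof of Proposition 3.* Alternative (a) fails for large $\rho$, so there is a least $\rho$ for which (b) holds. Lemma 5, applied to $\rho-1$ or through its first claim, also gives a barrier as in (a), say between $A'$ and $B'$. Let $Y$ be the middle member of $Y_1,\dots,Y_N$.

- If $\nu(Y)\le39/40$, put $A=Y_1$ and $B=V\setminus Y$, and use the lower half of the list.
- Otherwise, put $A=A'\cap Y$ and $B=B'\cup(V\setminus Y_N)$. Pair the members of the upper half with those of barrier (a), using the cheapest members of the longer list, and intersect each pair.

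In both cases $\nu(A),\nu(B)\ge1/40$ and $h(V\setminus B)\le p\rho\cdot\mathrm{polylog}$. We also have a barrier of width $N'\ge\rho/\mathrm{polylog}$ between $A$ and $B$. Obtain $A^*$ and $B^*$ by dropping the components of $G[A]$ and $G[B]$ that contain no end of a heavy edge. All these properties persist.

Let the barrier have average capacity at most $K=O(p)$, where $K$ is an integer, and let it use each edge at most $C$ times. Put $r=\lceil N'/(2C)\rceil$. Start from the capacities $\kappa$ and the zero flow, with all edges raisable. Augment as long as $B^*$ has distance less than $r$.

After $2K$ augmentations the average capacity of the barrier would still be below $2K$, which is impossible. So the process stops earlier, and its first $r$ layers form a stack. ∎

## 4 Finding a Cut with Few Heavy Edges

Call $X$ *good for $T$* if $d(X)=O(p)$, the set $\delta(X)$ has $O(\varepsilon p)$ heavy edges, and $1/40\le\nu(X)\le39/40$. We now show how to sample such a set without knowing $f$.

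**Proposition 6.** *There is a randomized algorithm with running time $2^{O(p)}n^{O(1)}$ that, given a terminal set $T$, outputs a good set for $T$ with probability $2^{-O(p\lambda^2/\varepsilon)}$.*

The idea is to partition $V$ into pieces that may follow different levels of a stack. In each piece we either find a suitable cut directly or narrow down the position of an $\varepsilon$-fraction of the level.

Fix a stack for $T$, and let $K=O(p)$ be a known bound on its capacity. After dropping at most half of the levels, $r$ is a power of two. The algorithm guesses it among $O(p^2)$ values. Let $T_0$ consist of $s$, $t$, and the ends of the edges of $T$.

A *stack cut* is any minimum $A^*$-$B^*$ cut $X$ for $\kappa'$. Every component of $G-\delta(X)$ meets $A^*\cup B^*$. So (S2) and Observation 2(b) give:

> $(*)$ Every component $Y$ of $G-\delta(X)$ that avoids $s$ and $t$ has $\kappa(Y)\ge\mu$. In particular, there are $O(p/\mu)$ components.

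### Cells and Traces

The next two lemmas use ideas from graph clustering [3] and randomized contractions [2]. Let $q=g^2+g$.

**Lemma 7.** *In time $4^gn^{O(1)}$ one can partition $V$ into connected* cells *with the following properties, where a* link *is an edge between different cells.*

- *Each vertex of $T_0$ is a cell by itself.*
- *Each cell $P$ with $|P|\ge2$ has $d(P)\le g$.*
- *Each connected $Y\subseteq V\setminus T_0$ with $d(Y)\le g$ spans at most $q$ links.*

*Proof.* Start with singletons. If some $Y$ violates the last property, then so does an important $\{v\}$-$T_0$ cut for some $v$. We find one by (F1).

Suppose $Y$ splits a cell $P$ with $d(P\setminus Y)>d(P)$. Since $d(P\setminus Y)+d(Y\setminus P)\le d(P)+d(Y)$, replacing $Y$ by $Y\setminus P$ lowers $d(Y)$. We do this as long as possible. It happens at most $g$ times, and each time $Y$ loses at most $g$ links.

Now make $Y$ a cell, remove its vertices from the other cells, and split all cells into components. More than $g$ links disappear and at most $g$ appear, so the process terminates. ∎

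We call the ends of links *portals*.

**Lemma 8.** *Let $X$ be a stack cut. Given a set $Z$ of $p^{O(1)}$ portals, one can output $X\cap Z$ with probability $2^{-O(p\lambda)}$, in time $2^{O(p)}n^{O(1)}$.*

*Proof.* If there are at most $q$ links, guess directly. Otherwise, cut a tour of $G$ into segments with between $2q+1$ and $4q+2$ traversals of links. Assign each $z\in Z$ to a segment that traverses a link at $z$, and discard the segments with no assigned vertex. At most $2K$ segments are split by $X$.

Select each segment with probability $1/2$. With probability at least $4^{-K}/2$, no split segment is selected, and any $\lceil\log|Z|\rceil+1$ consecutive unsplit segments include a selected one. Assume this happens.

Guess $X\cap T_0$. Contract each selected segment. Also contract $X\cap T_0$ and $T_0\setminus X$, and join these two vertices by $g$ new edges. The contracted vertices are pairwise $g$-edge-connected. Indeed, a smaller cut has a side avoiding $T_0$, and by Lemma 7 that side contains no segment.

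By (F4), cuts with at most $K+g$ edges induce $2^{O(p)}$ bipartitions of the contracted vertices. We list them by branching with minimum-cut tests and guess the one induced by $X$. We also guess one vertex of $Z$, with its side, in each component of $G-\delta(X)$ that meets $Z$. By $(*)$, there are $2^{O(p)}$ options for this.

Let $A\subseteq X$ and $B\subseteq V\setminus X$ be the vertices whose side is now known. By (F1), there are an important $A$-$B$ cut $X^+\supseteq X\cap Z$ and an important $B$-$A$ cut $X^-\supseteq Z\setminus X$, each with at most $K$ edges. Guess both.

Only the vertices of $Z$ in $X^+\cap X^-$ are still undecided. The tour stays in $X^+\cap X^-$ during $O(K)$ intervals, and none of these meets a selected segment. So $O(Kq\log p)$ vertices are undecided, and (F3) leaves $2^{O(p\lambda)}$ options. ∎

### Probing a Piece

For a union $U$ of cells, the *border* $\partial U$ consists of the vertices of $U$ that lie in $T_0$ or meet $\delta(U)$. Border vertices are portals. A *class* of $U$ is an interval $I\subseteq\{1,\dots,r\}$ on which $X_\theta\cap\partial U$ is constant. We call this bipartition of $\partial U$ the *labels*.

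If two stack cuts agree on $\partial U$, then swapping their parts in $U$ preserves their total capacity. Both results are therefore stack cuts. In particular, the edges of $\delta(X_\theta)$ in $G[U]$ have the same $\kappa'$-capacity for all $\theta\in I$. We call it the *size* of $(U,I)$. From $(*)$ we get:

> $(**)$ If the size is less than $\mu$, then every component of $G[U]-\delta(X_\theta)$ meets $\partial U$.

Let $\eta(U)$ count the heavy edges of $G[U]$ with an end in $X_r$. If $(U,I)$ has size $j\ge1$, a *finishing cut* is a cut of $G[U]$ that respects the labels and has fewer than $2j$ edges, at most $4\varepsilon j$ of them heavy.

**Lemma 9.** *Let $(U,I)$ have size $j\ge1$, and let some non-heavy edges be* frozen. *Let $\ell,\ell_0$ be positive integers with $2\eta(U)/\varepsilon\le\ell\le\ell_0$, where $\ell=\ell_0$ unless $U\subseteq X_r$. Given $U$, the labels, $j$, $\ell_0$, and the frozen edges, one can find one of the following with probability $2^{-O(j\lambda)}$:*

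(i) *a finishing cut;*

(ii) *a set $M$ of at most $2j\ell$ unfrozen edges of $G[U]$ that contains at least $\varepsilon j$ edges of $\delta(X_\theta)$ for every $\theta\in I$, together with a chain of cuts of $G[U]$, each with at most $2j$ edges, whose atoms span no edge of $M$.*

*Proof.* Let $A$ and $B$ be the border vertices inside and outside the levels in $I$. Start with unit capacities and the zero flow. An edge is raisable if it is unfrozen and has capacity less than $1/\varepsilon$. Repeat the following until the flow has value $2j$.

1. If $B$ has distance at most $\ell$, augment.
2. Otherwise, let $C$ be a random layer among the first $\ell_0$, or among all layers if there are fewer. If $C$ is a finishing cut, return it. If not, add the inner end of a random edge of $C$ to $B$.

The algorithm cannot evaluate the two tests, so it tosses a coin for each.

In step 2 we choose among at least $\ell$ layers. So with probability at least $1/2$, at most $\varepsilon j$ raisable heavy edges of $C$ have their inner end in $X_r$. As $C$ has capacity less than $2j$, at most $2\varepsilon j$ of its edges have capacity $1/\varepsilon$.

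If $C$ is not a finishing cut, more than $\varepsilon j$ of its edges therefore have their inner end outside $X_r$. We pick such an edge with probability at least $\varepsilon/2$. In this case $\ell=\ell_0$, so the next iteration augments. Thus there are $O(j)$ iterations, each successful with probability $\Omega(\varepsilon)$.

If the value $2j$ is reached, lower the capacities to minimal positive integers that still allow it. Let $M$ be the set of edges with capacity above one. Each of them lies in a cut of capacity $2j$, so (F2) provides the chain.

Every level in $I$ still separates $A$ from $B$. It has at most $j$ edges in $G[U]$ and capacity at least $2j$, so at least $\varepsilon j$ of these edges are in $M$. ∎

For a cell $P$, let $w(P)=\eta(P)+r$ if $X_r$ splits $P$, and $w(P)=\eta(P)$ otherwise. By (S3), $\sum_Pw(P)\le pr\cdot\mathrm{polylog}$. So we can fix an integer $\Lambda=\mathrm{polylog}$ with
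$$(g+1)\sum_P\frac{w(P)}{\Lambda r}\le\frac{\varepsilon p}{g}.\tag{1}$$

**Lemma 10.** *Let a cell $P$ have a class $I$ of size $j$, where $1\le j<\mu$ and $w(P)\le\Lambda|I|$. Given the labels and $j$, one can find a finishing cut with probability $2^{-O(j\lambda/\varepsilon)}$.*

*Proof.* Let $I=[a,b]$ and $Y=(X_b\setminus X_a)\cap P$. Let $D$ consist of the edges of $G[P]$ that lie in $\delta(X_a)\cup\delta(X_b)$ or are spanned by $Y$. It contains all *level edges*, that is, the edges of $G[P]$ in some $\delta(X_\theta)$ with $\theta\in I$.

Since $j<\mu$, the edges of $\delta(X_a)\cup\delta(X_b)$ in $G[P]$ carry less than $2\mu$ units of flow in total. They include $\delta(Y)$, because $Y$ avoids $\partial P$. By Observation 2(b), no edge of $D$ is heavy.

In a tour of $G[P]$, an edge of $D$ that follows an edge outside $D$ lies in $\delta(X_a)\cup\delta(X_b)$. So the edges of $D$ form at most $4j+1$ runs.

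Apply Lemma 9 repeatedly with $\ell_0=2\Lambda r/\varepsilon$. Take $\ell=2\Lambda|I|/\varepsilon$ if $P\subseteq X_r$, and $\ell=\ell_0$ otherwise. In both cases $\ell\le2\Lambda^2|I|/\varepsilon$.

After outcome (ii), order $M$ by first traversal. Cut it into $J=80\mu\Lambda^2/\varepsilon^2$ blocks of at most $\lceil|M|/J\rceil$ edges each. The blocks contained in $D$ form $O(j)$ intervals. Guess them among $2^{O(j\lambda)}$ options and freeze their edges.

At most $10j|M|/J\le\varepsilon j|I|/2$ edges of $M\cap D$ stay unfrozen, while $M$ contains at least $\varepsilon j|I|$ level edges. There are at most $j|I|$ level edges, so outcome (ii) occurs at most $2/\varepsilon$ times. ∎

### The Sampling Algorithm

*Proof of Proposition 6.* We describe the algorithm together with a *guide*. This is a random process that knows $f$ and the stack and makes the algorithm's choices for it.

A choice *costs $b$ bits* if, given the guide's entire history, the guide gives each outcome at most $2^b$ times the probability that the algorithm gives it. Naming one of $N$ options costs $\log N$ bits. A subroutine with success probability $2^{-b}$ costs $b$ bits, since the guide can condition on its success.

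Suppose that with probability $1/2$ the guide reaches a good output at total cost at most $b$. Multiplying the ratios along each run shows that the unguided algorithm reaches one with probability at least $2^{-b-1}$. The algorithm aborts whenever a size bound stated below is exceeded.

*Pieces.* We maintain a partition of $V$ into *pieces*, which are unions of cells. The guide holds a class for each piece, and the algorithm knows the labels.

To *refine* $(U,I)$ into parts, the guide draws $\theta\in I$ uniformly. Each part $U'$ receives the class of all levels in $I$ that agree with $X_\theta$ on $\partial U'$. The initial piece $V$ receives its class in the same way from $\{1,\dots,r\}$, and its labels cost $O(p)$ bits. Two invariants hold.

- **(I1)** Taking, in each piece, any level from its class gives a stack cut. This follows by swapping.
- **(I2)** For each vertex, the uniform distribution on the class of its piece is a martingale. Indeed, a class $I'\subseteq I$ is received with probability $|I'|/|I|$.

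A piece is *large* if it has size greater than $g/2$, is not a single cell, and has not received a finishing cut. There are at most $2K/g$ large pieces.

*A round.* We run $t_0=\lceil(2/\varepsilon)\ln(1/\varepsilon)\rceil$ rounds. In each round, the guide names every large piece $(U,I)$, its size $j$, and the least power of two $\ell\ge2(\eta(U)+1)/\varepsilon$. We apply Lemma 9 with $\ell_0=\ell$ and no frozen edges. In outcome (i), the piece is finished.

In outcome (ii), we arrange $U$ in a list of nonempty *items*. For each atom of the chain in turn, we first list the union of the cells contained in it. We then list, one by one, the other cells for which it is the first atom they meet.

A prefix of this list differs from a cut of the chain only in the at most $2j$ cells split by that cut. So it has at most $2j(g+1)$ edges to the rest of $U$. Build a balanced binary tree on the list, and identify each node with the union of its items. The depth is $O(\log n)=O(p^2)$. Every leaf is a cell or spans no edge of $M$.

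For a node $W$, let $M_W$ be the set of edges of $M$ that it spans. If $W$ has class $I_W$, let $m(W)$ be the average of $|M_W\cap\delta(X_\theta)|$ over $\theta\in I_W$. This is at most the size of $W$.

Starting at the root, the guide refines every inner node with $m(W)\ge\varepsilon g/4$ into its two children. The unrefined nodes it reaches are the new pieces. The refined nodes form a subtree with at most $4j/(\varepsilon g)$ leaves. Hence the number of pieces and the sizes of all borders remain $p^{O(1)}$ throughout.

The guide announces this subtree as explained below. At the end of the round, the algorithm learns all labels by one application of Lemma 8, which is justified by (I1).

*Progress.* Add the values $m(W)$ of the new pieces in $U$ and the number of cut edges of $M$ between these pieces. By (I2), this sum has expectation $m(U)\ge\varepsilon j$.

There are at most $2j/g$ new large pieces, and they contribute at most $\varepsilon j/2$. The remainder is a lower bound on the capacity that is no longer inside large pieces. So each round multiplies the expected total size of the large pieces by at most $1-\varepsilon/2$. After $t_0$ rounds, this expectation is at most $\varepsilon K$.

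*Announcing the subtree.* The class of a node is determined by the labels of that node and its ancestors. The levels are nested, so a node has only $p^{O(1)}$ possible classes. Each such class $I'$ occurs with probability at most $|I'|/|I|$. Also, each edge is spanned by $O(p^2)$ nodes. So every set $S$ of edges of $G[U]$ satisfies
$$\mathbb E\sum_{W\text{ reached}}\frac{|S\cap E(G[W])|}{|I_W|}\le p^{O(1)}\frac{|S|}{|I|}.\tag{2}$$

Let $\Phi$ be the sum of $\eta(U)/|I|$ over all pieces. By (S3), initially $\mathbb E\Phi\le p^{O(1)}$. By (2), each round multiplies $\mathbb E\Phi$ by at most $p^{O(1)}$. Furthermore, $|M|/|I|\le p^{O(1)}(\Phi+1)$. Now apply (2) to $M$ and use Markov's inequality. With probability at least $0.9$, all nodes reached in all rounds satisfy
$$|M_W|/|I_W|\le p^{O(t_0)}.\tag{3}$$

The guide works depth-first and announces the leaves of the subtree from left to right. For each leaf, it first names the top node $W$ of the new branch, at a cost of $O(\log p)$ bits. Only then does it refine $W$ and descend to the leaf $W'$.

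The levels share no edges. So by (I2) and Markov's inequality, a given descendant $W'$ is refined with probability at most $|M_{W'}|/|I_W|$. The algorithm picks $W'$ among $W$ and its descendants with probability proportional to $|M_{W'}|$. This probability is at least $|M_{W'}|/(p^{O(1)}|M_W|)$.

Under (3), each leaf thus costs $O(t_0\log p)$ bits. All leaves in all rounds cost
$$O\!\left(\frac{t_0^2K\log p}{\varepsilon g}\right)=O(p)$$
bits. Everything else costs $O(p\lambda)$ bits per round. So the rounds cost $O(p\lambda^2/\varepsilon)$ bits in total.

*The remaining pieces.* In a piece that is still large, the algorithm takes a minimum cut respecting the labels. Its number of edges is at most the size of the piece.

The guide refines each unfinished piece $U$ of size $j\le g/2$ into its cells, using a level $X_\theta$. By $(**)$, the labels of $U$ reveal whether $j=0$, and in that case they determine $X_\theta\cap U$.

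If $j>0$, the guide names $j$ and two important cuts of $G[U]$ between the two label sets, one in each direction. By $(**)$ and (F1), they can be chosen with at most $j$ edges each, so that they contain $X_\theta\cap U$ and $U\setminus X_\theta$, respectively. Their intersection avoids $\partial U$ and has at most $g$ boundary edges. By Lemma 7 it contains $O(gq)$ portals. So by (F3), the labels of all cells in $U$ cost $O(j\lambda)$ bits.

It remains to treat single cells. A cell whose labels are all equal is placed on that side. For each of the at most $K$ other cells $P$, let $\bar I$ be the maximal class containing its class. Call $P$ *bad* if its size is at least $\mu$ or $w(P)>\Lambda|\bar I|$. The guide says which cells are bad and names the sizes of the others. Bad cells are placed outside the output. The others are finished by Lemma 10, at a total cost of $O(p\lambda/\varepsilon)$ bits.

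At most $K/\mu$ cells have size at least $\mu$. A cell has at most $g+1$ maximal classes, and by (I2) each occurs with probability at most $|\bar I|/r$. So (1) bounds the expected number of other bad cells by $\varepsilon p/g$. Each bad cell adds at most $g$ edges to the output cut.

*The output.* With probability at least $1/2$, inequality (3) holds and the large pieces and bad cells contribute $O(\varepsilon p)$ edges. The finishing cuts contribute at most $2K$ edges, at most $4\varepsilon K$ of them heavy. By (I1), all other edges belong to one stack cut. So there are at most $K$ of them, and at most $K/\mu$ are heavy. Finally, the output agrees with a level on $T_0$, so (S2) gives the bounds on its mass. ∎

## 5 A Faster Algorithm with Respect to the Number of Routes

In this section we derive Theorem 1. We build a small family of vertex sets along which $f$ can be decomposed. Boundaries are kept small by repeatedly halving them, as in [14].

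### Windows

A *window* is a connected set $W$ with $d(W)\le10p$. Let $z=n^{1/\lambda}$.

**Lemma 11.** *For every window $W$, one can compute in time $2^{O(p)}n^{O(1)}$ a family $\mathcal G(W)$ of $2^{O(p)}z$ sets of at most $15p$ edges each, with the following property. For every probability measure on $W$ there is a $\Gamma\in\mathcal G(W)$ such that any component of $G[W]-\Gamma$ of mass above $1/2$ either spans no edge of $F$ or is a window with at most $|W|/z$ vertices.*

*Proof.* Mark every $\lceil|W|/(10pz)\rceil$-th position of a tour of a spanning tree of $G[W]$. This gives $O(pz)$ marked vertices $v_1,v_2,\dots$. A window inside $W$ without marks occupies at most $10p$ intervals of the tour. It therefore has at most $|W|/z$ vertices.

Choose the largest $i$ such that some window $P\subseteq W$ of mass above $1/2$ has $v_i$ as its first mark. By (F1), we may take $P$ to be an important cut between $v_i$ and $(V\setminus W)\cup\{v_1,\dots,v_{i-1}\}$. Let $Z$ consist of $v_i$, the inner ends of $\delta(P)$, and $\{s,t\}\cap P$.

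In the chain of Observation 2(a), let $Q_1$ be the atom containing $v_i$. Let $Q_2$ be a median atom for the inner ends of $\delta(P)$, counted with multiplicity.

For $a=1,2$, every component of $G[P\setminus Q_a]$ meets $Z$. So in $G[P]$, the set $P\setminus Q_a$ lies in an important $(Z\setminus Q_a)$-$(Z\cap Q_a)$ cut with at most $2p$ edges. Its complement $Q'_a$ in $P$ satisfies $Z\cap Q_a\subseteq Q'_a\subseteq Q_a$.

Let $\Gamma$ consist of $\delta(P)$, the edges of these two cuts, and the edges of a minimum cut in $G[P]$ between the vertices of $Z$ before $Q_2$ and those after $Q_2$. The last cut has at most $p$ edges. The set $\Gamma$ is determined by $i$ and $2^{O(p)}$ further choices, which we enumerate.

A component $C$ of mass above $1/2$ lies in $P$. If it lies in $Q'_1$ or $Q'_2$, it spans no edge of $F$. Otherwise, it meets at most half of the edges of $\delta(P)$, so $d(C)\le5p+5p$. It also avoids $v_1,\dots,v_i$. By the choice of $i$, it is a window without marks. ∎

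### Regions

A *region* is a set $R\not\ni o$ such that $G-R$ is connected. It is *small* if $d(R)\le\varepsilon p$.

For a connected set $C\not\ni o$, the *holes* of $C$ are the components of $G-C$ that avoid $o$. Let $\overline C$ be the union of $C$ and its holes. Then $\overline C$ and all the holes are regions whose boundaries lie in $\delta(C)$. If $C$ lies in a region $R$, then so does $\overline C$, and no hole meets an edge of $\delta(R)$. For disjoint connected sets $C$ and $C'$, the sets $\overline C$ and $\overline{C'}$ are nested or disjoint.

For a region $R$ and $Z\subseteq R$, a *retract* of $(R,Z)$ is an inclusion-minimal set $R'$ among those that minimize $d(R')$ subject to $Z\subseteq R'\subseteq R$. It has two properties.

- **(R1)** Each component of $G[R\setminus R']$ has at least as many edges to $V\setminus R$ as to $R'$, since otherwise adding it would lower $d(R')$. In particular, $R'$ is a region.
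- **(R2)** By minimality, $V\setminus R'$ is an important $\{o\}$-$Z$ cut, and every component of $G[R']$ meets $Z$.

**Lemma 12.** *One can list $2^{O(p)}n$ small regions, called* cores, *such that every other nonempty small region can be partitioned into two nonempty small regions. Both tasks take time $2^{O(p)}n^{O(1)}$.*

*Proof.* Number the vertices $w_1=o,w_2,\dots$. For an important $\{w_i\}$-$\{w_1,\dots,w_{i-1}\}$ cut $P$ with $d(P)\le2\varepsilon p$, let $Z_P$ consist of $w_i$ and the inner ends of $\delta(P)$. The cores are the complements of the important $\{o\}$-$Z$ cuts with at most $\varepsilon p$ edges, over all such $P$ and all $Z\subseteq Z_P$.

Let $R$ be a small region. If it is disconnected, split off a component. Otherwise, let $\pi$ be the distribution of the inner end of a random edge of $\delta(R)$.

Choose the largest $i$ such that some connected set $P$ with $d(P)\le2\varepsilon p$ and $\pi(P)>1/2$ has first vertex $w_i$. By (F1), take $P$ important. Then every connected set $Y$ with $d(Y)\le2\varepsilon p$ and $\pi(Y)>1/2$ meets $Z_P$. Otherwise it would lie in $P\setminus\{w_i\}$, contrary to the choice of $i$.

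Let $R'$ be a retract of $(R,Z_P\cap R)$. If $R'=R$, then $R$ is a core by (R2).

Otherwise, let $Y$ be a component of $G[R\setminus R']$. By (R1), $d(Y)\le2\pi(Y)d(R)$. As $Y$ avoids $Z_P$, we get $\pi(Y)\le1/2$, and hence $d(Y)\le d(R)$. So $\overline Y$ is a small region, and $\overline Y\ne R$. By (R1) again, $R\setminus\overline Y$ is a region with at most $d(R)$ boundary edges. ∎

Applying Lemma 12 recursively to a small region until all parts are cores produces fewer than $2n$ sets. We call them the *splitting* of that region.

### The Family of Sets

For an edge set $T$, let $\mathcal S(T)$ consist of the outputs with $O(p)$ edges among $2^{O(p\lambda^2/\varepsilon)}$ runs of the algorithm of Proposition 6. With a suitable constant, $\mathcal S(T)$ contains a good set with probability at least $1-2^{-p^3}$ whenever $T$ is a terminal set.

A *phase* at a window $W$ consists of:

- a set $\Gamma\in\mathcal G(W)$;
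- at most $\lceil40\ln(15/\varepsilon)\rceil=O(\lambda)$ cuts, each taken from $\mathcal S(T)$ for some $T\subseteq\Gamma$;
- the next window, which is $W$ or a component of $G[W]-\Gamma$.

A *record* is a sequence of at most $3\lambda$ phases, starting at the window $V$. Its edge set $\Sigma$ consists of all its sets $\Gamma$ and the edges of all its cuts. Fix $K_1=O(p\lambda^2)$ so that always $|\Sigma|+\varepsilon p\le K_1$. The number of records is at most
$$\bigl(2^{O(p\lambda^3/\varepsilon)}z\bigr)^{3\lambda}=2^{O(p\lambda^4/\varepsilon)}n^{3}.$$
Only $2^{O(p^2)}$ sets $T$ can occur, and they do not depend on the random choices. So with probability at least $1/2$, every terminal set $T$ among them has a good set in $\mathcal S(T)$. Assume this from now on.

A *base* is a core, or the complement of an important $\{o\}$-$Z$ cut with at most $K_1$ edges, where $Z$ consists of ends of edges of one record. The family $\mathcal R$ contains:

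1. every set $R\not\ni o$ with $\delta(R)\subseteq\delta(R_0)\cup\Sigma$, for a base $R_0$ and the edge set $\Sigma$ of a record;
2. the splitting of $V\setminus\{o\}$, and the splitting of every small region $R\setminus R'$, where $R$ is as in item 1 and $R'$ is a base.

This family can be computed in time $2^{O(p\lambda^4/\varepsilon)}n^{O(1)}$.

Let $K_2=C\varepsilon p\lambda^2$ for a large constant $C$. A set in $\mathcal R$ is *tame* if it has at most $2K_1$ boundary edges, at most $2K_2$ of them heavy. A tame set is *decomposable* if it spans no edge of $F$ or is the disjoint union of two nonempty decomposable sets.

**Lemma 13.** *Every base $R_0$ with at most $K_2$ heavy boundary edges is decomposable. Consequently, so is $V\setminus\{o\}$.*

*Proof.* Cores satisfy the hypothesis, so the second statement follows from the first. We prove the first by induction on $|R_0|$.

We partition $R_0$ recursively. Along each branch we build a record, together with a subset $\Sigma'$ of its edge set that has at most $K_2-\varepsilon p$ heavy edges. Every subset of $R_0$ with boundary in $\delta(R_0)\cup\Sigma'$ is then tame.

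Let $a(Y)$ count the edges of $\delta(R_0)$ whose inner end lies in $Y$. A region $R\subseteq R_0$ with boundary in $\delta(R_0)\cup\Sigma'$ is *final* if $a(R)\le\min\{\varepsilon p,d(R_0)\}/2$.

*Final regions are decomposable.* A final region $R$ is a proper subset of $R_0$. Let $Z$ be the set of inner ends of $\delta(R)\cap\Sigma'$, and let $R'$ be a retract of $(R,Z)$.

The boundary of $R'$ consists of $\delta(R)\cap\Sigma'$ and at most $a(R)$ further edges. So by (R2), $R'$ is a base with at most $K_2$ heavy boundary edges. By (R1), $d(R\setminus R')\le2a(R)\le\varepsilon p$. Moreover, $R\setminus R'$ is a region, because each component of $G[R']$ meets $Z$ and thus has an edge to $V\setminus R$. The induction hypothesis applies to $R'$ and to the cores in the splitting of $R\setminus R'$.

*Dividing a region.* Let $R\subseteq R_0$ be a region with boundary in $\delta(R_0)\cup\Sigma'$. To *divide* $R$, partition it into the maximal sets $\overline C$, where $C$ ranges over the components of $G[R]-\Sigma'$. All unions of these parts are tame, so it suffices to decompose the parts that are not final. We begin by dividing $R_0$, with $\Sigma'=\emptyset$ and the window $W=V$.

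*A phase.* Let $\overline C$ be a part that is not final, with $C\subseteq W$. Choose $\Gamma$ by Lemma 11, for the measure on $C$ proportional to $a$. Let $T$ be the set of heavy edges of $\Gamma$ spanned by $C$.

If $|T|\ge\varepsilon p$, take a good set $X\in\mathcal S(T)$, add $\delta(X)$ to $\Sigma'$, and divide $\overline C$. Holes have $a=0$, so each resulting part that is not final has the form $\overline{C'}$ with $C'\subseteq C$. As $C'$ lies on one side of $X$, it spans at most $\frac{39}{40}|T|$ edges of $T$. We continue in the same way with $C'$.

After at most $\lceil40\ln(15/\varepsilon)\rceil$ repetitions, the current set spans fewer than $\varepsilon p$ heavy edges of $\Gamma$. We add all edges of $\Gamma$ that it spans to $\Sigma'$ and divide once more. In total, the phase adds $O(\varepsilon p\lambda)$ heavy edges to $\Sigma'$.

For each resulting part $\overline{C'}$ that is not final, $C'$ lies in a component of $G[W]-\Gamma$. By Lemma 11, one of three cases applies.

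- *Case 1:* $C'$ spans no edge of $F$. Then $\overline{C'}$ is the union of $C'$ and its holes, which are final. So it is decomposable.
- *Case 2:* $C'$ lies in a component that is a window with at most $|W|/z$ vertices. The next phase uses that window.
- *Case 3:* $a(C')$ is at most half the value of $a(C)$ at the start of the phase. The next phase uses $W$.

On any branch, Case 2 occurs at most $\lambda$ times. Case 3 occurs at most $\log(2K_1/(\varepsilon p))\le\lambda$ times. So $3\lambda$ phases suffice, and $\Sigma'$ has $O(\varepsilon p\lambda^2)$ heavy edges, as required. ∎

### The Dynamic Program

*Proof of Theorem 1.* The table has an entry for each $R\in\mathcal R$ and each integral flow assignment $x$ on $\delta(R)$ such that $|x|\le p$ everywhere and $|x|\ge4\mu$ on at most $2K_2$ edges. For a fixed $R$, the number of such assignments is at most
$$(16\mu)^{2K_1}(2p+1)^{2K_2}=2^{O(p\lambda^2/\varepsilon)}.$$

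An *extension* of $x$ is a flow on $G[R]$ that, together with $x$, has net outflow $p$ at $s$, $-p$ at $t$, and zero elsewhere, at all vertices of $R$. The entry is $0$ if some extension carries at most one unit on every edge of $G[R]$. One maximum-flow computation tests this.

Otherwise, we minimize over all partitions of $R$ into nonempty sets $R_1,R_2\in\mathcal R$, and over all assignments for $R_1$ and $R_2$ that agree with each other and with $x$. The value of such a choice is the sum of the two entries plus the number of edges between $R_1$ and $R_2$ that carry more than one unit.

By induction on $|R|$, every finite entry is the cost of an actual extension. So the algorithm never accepts a no-instance.

Also by induction, if $R$ is decomposable and $x$ agrees with $f$, then the entry is at most the number of edges of $F$ spanned by $R$. By Lemma 13, with probability at least $1/2$, the entry for $V\setminus\{o\}$ with zero flow on its single boundary edge equals $|F|$. Backtracking yields an optimal flow, and hence the routes.

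The running time is $2^{O(p\lambda^4/\varepsilon)}n^{O(1)}$, which is the claimed bound. ∎

## 6 Conclusion

MSE can be solved in randomized time $p^{o(p)}n^{O(1)}$. By the reduction of Grüttemeier et al. [6], the bound of Theorem 1 also holds for Weighted Min $(s,t)$-Cut Prevention with costs in unary, where $p-1$ is the attacker's budget.

Whether time $2^{O(p)}n^{O(1)}$ is possible remains open. Our factor $\sqrt{\log p}$ balances two costs: sampling a cut takes about $1/\varepsilon$ rounds, and the cut keeps about $\varepsilon p$ heavy edges, each worth $\log p$ bits. If each round could be charged only for the part of the cut that it locates, the same scheme would give the exponent $p(\log\log p)^{O(1)}$. A deterministic version and a linear dependence on the input size are also open.
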